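\documentclass[preprint,aps,tightenlines,nofootinbib]{revtex4-2}
\usepackage{amsmath,bm,slashed}
\newcommand{\ep}{\varepsilon}
\allowdisplaybreaks
\begin{document}
\title{Rare radiative $\bm B$ decays to the $\bm{K_2^*(1430)}$ and to
$\bm{K_J^*}$ mesons of any spin: QCD corrections to all orders in
$\bm{\beta_0\alpha_s}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The form factor of the decay $B\to K_J^*\gamma$ is studied for natural-parity
mesons of arbitrary spin $J$ with a QCD light-cone sum rule at leading power in
$1/m_b$. Its coefficient function, previously known at one loop for $J\le2$, is
found at one loop in closed form for every $J$. A generating function is derived
for all terms of order $\alpha_s(\beta_0\alpha_s)^n$. For the $K_2^*(1430)$ the
spin-dependent $\alpha_s^2\beta_0$ term is given explicitly. With an exponential
$B$ meson distribution amplitude it amounts to two thirds of the spin-dependent
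one-loop term, and both lower the ratio
$BR(B\to K_2^*\gamma)/BR(B\to K^*\gamma)$.
\end{abstract}
\maketitle

The transition $b\to s\gamma$ occurs in the standard model only through loops,
which makes it sensitive to heavy new particles. To use an exclusive channel for
such a test one needs a hadronic form factor. For the orbitally excited tensor
meson the data are conveniently expressed through the ratio
\begin{equation}
r\equiv\frac{BR(B\to K_2^*(1430)\gamma)}{BR(B\to K^*(892)\gamma)} .
\end{equation}
The first measurement gave $r=0.39^{+0.15}_{-0.13}$ \cite{cleo}, and the later
averages give $r\approx0.3$ \cite{pdg}. Ebert, Faustov, Galkin and Toki
\cite{efgt} obtained $r=0.38\pm0.08$ in a relativistic quark model. The form
factor has since been calculated in the light-front quark model \cite{cc}, in
$k_T$ factorization \cite{ww}, and from light-cone sum rules with tensor meson
\cite{yang} or $B$ meson \cite{zgw,aliev} distribution amplitudes. These sum
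rules were at tree level. Higher spins were discussed in Ref.~\cite{hy} on the
basis of large recoil symmetry. Radiative corrections to the
$B\to K_2^*\gamma$ amplitude, with the soft form factor left as a parameter,
were considered in Ref.~\cite{sa}.

Sum rules with $B$ meson distribution amplitudes \cite{kmo,dfh} allow one to
calculate the radiative corrections to the form factor itself. For $J=1$ the
one-loop terms are known \cite{dfh,ymw,gao}. For $J=2$ they were obtained very
recently by Ci, Wang and Zhao \cite{cwz}, who used a spin-projected current for
the $f_2(1270)$ and worked at leading power with next-to-leading logarithmic
resummation. That is the work closest to ours. To our knowledge no loop
correction has been calculated for $J\ge3$, and no fixed-order term beyond one
loop for $J=2$. Here we go further in both directions. We find the one-loop
coefficient function for every $J$, and we find all its higher-order terms with
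the maximal power of $\beta_0$.

The dominant contribution to the decay comes from the dipole operator
$O_7\propto m_b\bar s\sigma^{\mu\nu}(1+\gamma_5)bF_{\mu\nu}$. Let $K_J^*$ be
the lightest strange meson with spin $J$ and parity $(-1)^J$, with mass $M_J$
and polarization tensor $\eta$. For a real photon of momentum $k$ a single form
factor enters:
\begin{equation}\label{ff}
\langle K_J^*(p)|\bar s\,ik^\nu\sigma_{\mu\nu}b|B(p+k)\rangle
=2ig_J\,\epsilon_{\mu\nu\lambda\sigma}\,\eta^{*\nu\beta_2\dots\beta_J}\,
\frac{k_{\beta_2}\cdots k_{\beta_J}}{M_B^{J-1}}\,k^\lambda p^\sigma .
\end{equation}
Here $g_1$ is the usual $T_1(0)$, and $g_2$ is the form factor $g_+(0)$ of
Ref.~\cite{efgt}. The contribution of $O_7$ gives
\begin{equation}\label{rj}
\frac{BR(B\to K_J^*\gamma)}{BR(B\to K^*\gamma)}=
\frac{2^{J-1}(J-1)!\,(J+1)!}{(2J)!}
\left(\frac{M_B^2-M_J^2}{2M_BM_J}\right)^{2J-2}
\left(\frac{M_B^2-M_J^2}{M_B^2-M_1^2}\right)^3\frac{g_J^2}{g_1^2}.
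\end{equation}
The first factor is the squared overlap of the helicity-one tensor $\eta$ with
a product of one transverse and $J-1$ longitudinal polarization vectors.

We interpolate the meson by the current
\begin{equation}\label{cur}
{\cal O}_J=\bar q\,\slashed z\,(-2i\,z\cdot D)^{J-1}s,\qquad
z^2=0,\quad z\cdot p=0,
\end{equation}
where $q=u,d$, the vector $z$ is complex, and $p$ is the momentum carried by the
current. In the rest frame of $p$ this is a component of a traceless symmetric
spatial tensor of rank $J$. It therefore couples only to states with spin $J$
and parity $(-1)^J$. For $J=2$ this is the projection used in Ref.~\cite{cwz}.
Total derivatives drop out, so ${\cal O}_J$ is renormalized multiplicatively. We
define the $\overline{\rm MS}$ decay constant by
$\langle0|{\cal O}_J|K_J^*\rangle=f_JM_J^J\,\eta_{\mu_1\dots\mu_J}
z^{\mu_1}\cdots z^{\mu_J}$. The correlation function with the weak current has
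only one Lorentz structure:
\begin{equation}\label{corr}
i\!\int\! d^4y\,e^{ip\cdot y}\langle0|{\rm T}\,{\cal O}_J(y)\,
\bar s\,ik^\nu\sigma_{\mu\nu}b(0)|B\rangle
=i\epsilon_{\mu\nu\lambda\sigma}z^\nu k^\lambda p^\sigma
\left(\frac{z\cdot k}{M_B}\right)^{J-1}\Pi_J(p^2).
\end{equation}
The tensor $z^{\mu_1}\cdots z^{\mu_J}$ is itself a polarization tensor, so the
sum over polarizations is trivial. Up to a phase convention, the meson
contributes $2f_JM_J^Jg_J/(M_J^2-p^2)$ to $\Pi_J$.

Take light-like vectors $n\propto k$ and $\bar n$ such that $(n+\bar n)/2$ is
the $B$ meson velocity. Then $p_\perp=0$, $n\cdot p=M_B$ and
$\omega'\equiv\bar n\cdot p=p^2/M_B$. We expand in $\lambda^2=\Lambda/m_b$ at
$\omega'\sim\Lambda$ by the method of regions \cite{bs}, and neglect light quark
masses. The conditions (\ref{cur}) imply
$(n\cdot z,\,z_\perp,\,\bar n\cdot z)\propto(1,\lambda,\lambda^2)$. Thus only
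the $\bar n$ component of a soft momentum or a soft gluon field enters $z\cdot D$
at leading power, exactly as in the hard-collinear propagators. Soft gluons then
decouple into a Wilson line along $\bar n$ \cite{bps}. The matrix $\slashed z$
has the same power counting as the transverse vector current, and selects the
leading-twist distribution amplitude $\phi_+(\omega)$ \cite{gn}. Hard loops that
contain ${\cal O}_J$ are analytic in $p^2$ in this region. The remaining hard
loops correct the weak vertex and do not depend on $J$.

The factorization formula known for $J=1$ \cite{fact,ymw} and $J=2$ \cite{cwz}
therefore extends to all $J$. Up to terms without a discontinuity in $p^2$,
\begin{equation}\label{fac}
\Pi_J={\cal H}F_B\,(2\omega')^{J-1}\int_0^\infty d\omega\,
\frac{\phi_+(\omega)\,T_J}{\omega-\omega'-i0}.
\end{equation}
Here ${\cal H}=1+O(\alpha_s)$ is the matching coefficient of the tensor current
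and $F_B$ is the static decay constant. Both cancel in Eq.~(\ref{rj}). With the
usual assumption of quark-hadron duality above a threshold $s_0$, the Borel
transformation gives
\begin{align}\label{sr}
g_J&=\frac{{\cal H}F_BM_B}{2f_JM_J^J}\int_0^{s_0/M_B}d\omega'\,(2\omega')^{J-1}
e^{(M_J^2-M_B\omega')/{\cal M}^2}\,\Phi_J(\omega'),\\
\Phi_J(\omega')&=\frac1\pi\,{\rm Im}\int_0^\infty d\omega\,
\frac{\phi_+(\omega)\,T_J}{\omega-\omega'-i0}.\label{Phi}
\end{align}
All the spin dependence of the radiative corrections resides in $T_J$.

Now we calculate this function. Put an on-shell antiquark with momentum
$p_2=\omega n/2$ in the initial state, so that its spinor obeys
$\bar v\slashed n=0$. The weak vertex creates the $s$ quark together with a
Wilson line along $n$, with total momentum $p_1=p-p_2$. We use the notation
\begin{gather}
x=\frac{\omega}{\omega'},\qquad
W(y)=\frac{yM_B\omega-p^2}{\mu^2},\qquad
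L=\ln\frac{\mu^2}{-p_1^2},\qquad L_0=\ln\frac{\mu^2}{-p^2},\notag\\
a=\frac{C_F\alpha_s}{4\pi},\qquad \beta=\frac{\beta_0\alpha_s}{4\pi},\qquad
H_J=\sum_{j=1}^J\frac1j,\qquad H_J^{(2)}=\sum_{j=1}^J\frac1{j^2},
\end{gather}
with $p^2\to p^2+i0$, so that $W(1)=e^{-L}$ and $W(0)=e^{-L_0}$. Since
$z\cdot p_1=-z\cdot p_2$, the tree amplitude is
\begin{equation}\label{tree}
\frac{i}{p_1^2}\,(2z\cdot p_2)^{J-1}\,\bar v\slashed z\slashed p_1\slashed n,
\qquad \bar v\slashed z\slashed p_1\slashed n=2M_B\,\bar v\slashed z_\perp .
\end{equation}
It corresponds to $T_J=x^{J-1}$. For $j\le J-1$, replacing a term $x^j$ in $T_J$
by 1 changes Eq.~(\ref{fac}) by a polynomial in $p^2$. We may therefore set
$x=1$ in all terms free of logarithms, and we write $\simeq$ for equality in
this sense. At tree level $T_J\simeq1$ and $\Phi_J=\phi_+$.

The only transverse vector available is $z_\perp$. Every loop diagram is
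therefore a scalar multiple of (\ref{tree}), also in $d=4-2\ep$ dimensions, and
no evanescent structure appears. We use the Feynman gauge and multiply the gluon
propagator by $(-\mu^2/l^2)^\delta$, which will generate the higher orders. The
$l^\mu l^\nu$ part of the dressed propagator drops out by gauge invariance. Let
\begin{equation}
u=\ep+\delta,\quad w=p_1-l,\quad \zeta=\frac{z\cdot w}{z\cdot p_1},\quad
\int_l=-i(4\pi)^{d/2}e^{\gamma_E\ep}\mu^{2\ep}\!\int\!\frac{d^dl}{(2\pi)^d}\,
\frac{(-\mu^2/l^2)^\delta}{l^2w^2}.
\end{equation}

Exchange between the Wilson line and the antiquark vanishes because
$\bar v\slashed n=0$. Loops closed on the Wilson line or on ${\cal O}_J$ vanish
because $n^2=z^2=0$. The antiquark self-energy and the loop joining ${\cal O}_J$
to the antiquark are scaleless. Five diagrams remain: (a) the $s$ quark
self-energy, and gluon exchange (b) between the Wilson line and the $s$ quark,
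(c) between ${\cal O}_J$ and the $s$ quark, (d) between ${\cal O}_J$ and the
Wilson line, and (e) between the $s$ quark and the antiquark. In units of $a$
times the tree amplitude they are
\begin{gather}
F^{(a)}=-2(1-\ep)\int_l\zeta,\qquad
F^{(b)}=-2\int_l\frac{n\cdot w}{n\cdot l},\qquad
F^{(c)}=-2\int_l\sum_{m=1}^{J-1}\zeta^m,\notag\\
F^{(d)}=-\frac{2p_1^2}{\omega}\int_l\frac{n\cdot w}{M_B\,n\cdot l}
\sum_{m=1}^{J-1}\zeta^{m-1},\qquad
F^{(e)}\slashed z=-\int_l\zeta^{J-1}\,
\frac{\gamma^\mu(\slashed p_2+\slashed l)\slashed z\slashed w\gamma_\mu}
{(p_2+l)^2}.\label{diag}
\end{gather}
The last equality holds between $\bar v$ and $\slashed p_1\slashed n$. In
$F^{(d)}$ we used $z\cdot n/z\cdot p_1=-2/\omega$.

The derivatives in ${\cal O}_J$ cause no growth in the tensor rank of these
integrals. After Feynman parametrization, each factor $z\cdot l'$ of the shifted
loop momentum $l'$ averages to a term containing $z^2$ or
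$\slashed z\slashed z$, and so vanishes. In diagrams (a)--(c) we may thus put
$w=\xi p_1$ and
\begin{equation}
\int_l\ \to\ \frac{e^{\gamma_E\ep}\Gamma(u)}{\Gamma(1+\delta)}\,e^{uL}
\int_0^1d\xi\,\xi^\delta[\xi(1-\xi)]^{-u}.
\end{equation}
The results are expressed through
\begin{equation}\label{bm}
b_m=\frac{e^{\gamma_E\ep}\,\Gamma(1+u)\Gamma(1-u)\Gamma(m+1-\ep)}
{\Gamma(1+u-\ep)\,\Gamma(m+1-u-\ep)}.
\end{equation}
The sum in $F^{(c)}$ telescopes, because $b_{m+1}-b_m=ub_{m+1}/(m+1-\ep)$. We get
\begin{equation}\label{abc}
F^{(a)}=-\frac{2(1-\ep)b_1}{u(2-u-\ep)}\,e^{uL},\qquad
F^{(b)}=\frac{2b_1}{u^2}\,e^{uL},\qquad
F^{(c)}=\frac{2(b_1-b_J)}{u^2}\,e^{uL}.
\end{equation}

In diagram (d) we attach $n\cdot l$ with a parameter $\rho\in(0,\infty)$. This
gives $w=\xi p_1-\rho n/2$ and the combined denominator
$(1-\xi)(\rho M_B-\xi p_1^2)$. After the substitution $\rho=\omega\xi(y-1)$ we
have $\zeta=\xi y$, and the denominator becomes $\xi(1-\xi)\mu^2W(y)$. The $\xi$
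integral is the beta function $B(m+1-\ep,-u)$, so that
\begin{equation}\label{d}
F^{(d)}=-\frac2u\sum_{m=1}^{J-1}b_m\int_1^\infty dy\,y^{m-1}W^{-u}\,
\frac{x-1}{xy-1}.
\end{equation}
The integral is defined by analytic continuation in $u$.

In diagram (e) we assign the parameters $\xi$, $(1-\xi)(1-y)$ and $(1-\xi)y$ to
$w^2$, $(p_2+l)^2$ and $l^2$. The denominator is again
$\Delta=\xi(1-\xi)\mu^2W(y)$, and $\zeta=(1-\xi)y$. Between $\bar v$ and
$\slashed p_1\slashed n$ we have
$\slashed p_1\slashed z\slashed p_2\to-2p_1\cdot p_2\,\slashed z$ and
$\slashed p_1\slashed z\slashed p_1\to-p_1^2\slashed z$. The numerator then
reduces to $\slashed z$ times
\[
2(1-\xi)\left(p^2+\frac\Delta\xi\right)+2\ep\Delta-\frac{(d-2)^2}{d}\,l'^2 .
\]
Integration over $l'$ yields
\begin{align}
F^{(e)}={}&\frac{2e^{\gamma_E\ep}\Gamma(1+u)}{\Gamma(1+\delta)}
\int_0^1dy\,y^{J-1+\delta}W^{-u}\int_0^1d\xi\,\xi^{-u}(1-\xi)^{J-\ep}\notag\\
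&\times\left[\frac1\xi\left(\frac1{xy-1}+1-\xi\right)+\ep
+\frac{(1-\ep)^2}{u}\right].
\end{align}
The $\xi$ integrals are beta functions, and we find
\begin{gather}\label{e}
F^{(e)}=-\frac{2b_J}{u}\left[Y_J+\frac{J+\ep-\ep^2-\ep u}{J+1-u-\ep}\,X_J\right],\\
X_m=\int_0^1dy\,y^{m-1+\delta}W^{-u},\qquad
Y_m=\int_0^1dy\,\frac{y^{m-1+\delta}W^{-u}}{xy-1}.\notag
\end{gather}
Partial fractions and integration by parts reduce all of these to $Y_1$:
\begin{equation}\label{rec}
xY_{m+1}=Y_m+X_m,\qquad (m-\ep)X_m=e^{uL}+uY_m .
\end{equation}
We denote the sum of (\ref{abc}), (\ref{d}) and (\ref{e}) by $F_J(\ep,u)$.

This one function determines the terms with the highest power of $n_f$ at every
order. They come from quark loops inserted into the gluon line, and as usual we
replace $n_f$ by $-3\beta_0/2$ \cite{bg}. We sum them by the method of
Ref.~\cite{pp}, allowing for the double pole in $u$ as in Ref.~\cite{gm}. Each
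insertion multiplies the propagator by $\varrho\,\Omega(\ep)(-\mu^2/l^2)^\ep$,
where
\begin{equation}
\varrho=\frac{\beta}{\ep+\beta},\qquad
\Omega(\ep)=\frac{6e^{\gamma_E\ep}\Gamma(1+\ep)\Gamma^2(2-\ep)}{\Gamma(4-2\ep)}
=1+\frac53\ep+\dots
\end{equation}
and the coupling has already been renormalized. The $N$-loop term has $u=N\ep$.
Define the generating function
\begin{equation}\label{G}
G_J(\ep,u)=u^2\,\Omega^{u/\ep-1}\,x^{J-1}F_J(\ep,u)=\sum_{i,j\ge0}G^J_{ij}\,\ep^iu^j ,
\end{equation}
which is regular at $\ep=u=0$. The bare correction to $T_J$ equals
\begin{equation}\label{bare}
\frac a\beta\sum_{N\ge1}\frac{\varrho^N}{N^2\ep}\,G_J(\ep,N\ep)
=\frac a\beta\sum_{i,j}G^J_{ij}\,\ep^{i+j-1}\sum_{N\ge1}N^{j-2}\varrho^N .
\end{equation}

To first order in $1/\beta_0$ the remaining counterterms act only on the tree
term, which does not depend on $\ep$. Renormalization thus amounts to keeping
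the $\ep^0$ term at each order in $\beta$. For $j=0$ the sum over $N$ is
${\rm Li}_2(\varrho)=-\sum_{m\ge1}(H_m/m)(-\beta/\ep)^m$. For $j=1$ it is
$\ln(1+\beta/\ep)$. For $j\ge2$ it is a polynomial in $\beta/\ep$ with leading
term $(j-2)!\,(\beta/\ep)^{j-1}$, so only $i=0$ survives. As a result, for every
spin,
\begin{equation}\label{all}
T_J\simeq1+a\sum_{m\ge0}\beta^m\left[m!\,G^J_{0,m+2}
+\frac{(-1)^m}{m+1}\left(G^J_{m+1,1}+H_{m+1}G^J_{m+2,0}\right)\right].
\end{equation}
The term $m=0$ is the complete one-loop correction. The others are the
large-$\beta_0$ parts of all higher orders.

The one-loop term is the finite part of $x^{J-1}F_J(\ep,\ep)$, and it can be
found in closed form. At $u=\ep$ we have
$b_m=1+\ep H_m+\frac12\ep^2(H_m^2+3H_m^{(2)}-\pi^2/6)+\dots$. With
$S_m=\sum_{j=1}^mx^{j-m}/j$, the integrals are
\begin{gather}
mX_m=1+\ep\left[L+(L_0-L)x^{-m}+S_m\right]+O(\ep^2),\notag\\
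Y_J=\frac{e^{\ep L_0}-e^{\ep L}}{\ep\,x^J}+\sum_{m=1}^{J-1}x^{m-J}X_m,\notag\\
\int_1^\infty dy\,\frac{x\,y^{m-1}W^{-\ep}}{xy-1}
=e^{\ep L}\left[x^{1-m}\left(\frac1\ep+H_{m-1}\right)-S_{m-1}+O(\ep)\right].
\label{ints}
\end{gather}
The $O(\ep)$ term in the last line is multiplied by $x-1$ and leaves no
logarithm, so it drops out. We collect the powers of $x$ multiplying $L$, and set
$x=1$ in the terms without logarithms. Using
$\sum_{m\le J}H_m/m=(H_J^2+H_J^{(2)})/2$, we obtain
$T_J\simeq1+aT_J^{(1)}+\dots$ with
\begin{equation}\label{one}
T_J^{(1)}=L^2-\frac{L_0-L}{x}\,(L_0+L+\gamma_J+3)
-L\Biggl[\gamma_J+\sum_{j=1}^{J-1}A_j\,(x^j-1)\Biggr]+\kappa_J ,
\end{equation}
where
\begin{align}
\gamma_J&=4H_J-3-\frac2{J(J+1)},\notag\\
\kappa_J&=7-\frac{\pi^2}6-4H_J^2-4H_J^{(2)}+\frac{4H_J-2}{J(J+1)}
-\frac4{(J+1)^2},\notag\\
A_j&=\frac2j+\frac2{j+1}+\frac2{J-j}+\frac2{J-1-j}\qquad(j\le J-2),\notag\\
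A_{J-1}&=\frac2{J-1}+\frac2J+\frac2{J+1}-1 .
\end{align}

Beyond one loop the spin-dependent part $T_J-T_1$ is much simpler than $T_J$.
Expand $G_J$ in $u$ at fixed $\ep$. The leading pole of $x^{J-1}F^{(d)}$ is
$-2b_1(x^{J-1}-1)e^{uL}/u^2$. It cancels the $x$ dependence of the double pole
in (\ref{abc}), so $G_J(\ep,0)$ does not depend on $J$. At the next order the
rest of $F^{(d)}$ is $\simeq0$. At $u=0$ Eq.~(\ref{rec}) gives
$X_J=1/(J-\ep)$ and $x^{J-1}Y_J\simeq Y_1+\sum_{m<J}1/(m-\ep)$. Also
$\partial_u\ln(b_J/b_1)=\psi(J+1-\ep)-\psi(2-\ep)$ there. Hence
\begin{gather}\label{G1}
G_J-G_1\simeq-u\,E(\ep)\,\gamma_J(\ep)+O(u^2),\\
E(\ep)=\frac{e^{\gamma_E\ep}}{\Gamma(1-\ep)\Omega(\ep)}
=1-\frac53\ep-\frac13\ep^2+\dots,\notag\\
\gamma_J(\ep)=4[\psi(J+1-\ep)-\psi(2-\ep)]
-\frac{2(1-\ep)^2}{(J-\ep)(J+1-\ep)}+\frac{2(1-\ep)}{2-\ep},\notag
\end{gather}
with $\gamma_J(0)=\gamma_J$. The only other ingredient of Eq.~(\ref{all}) is
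$G_J(0,u)$.

For the tensor meson $\gamma_2(\ep)=8/(3-\ep)$. At $\ep=0$ we have
$b_1=1/(1-u)$, $b_2=2b_1/(2-u)$ and $xY_2=(1+u)Y_1+e^{uL}$. The five diagrams
then combine into
\begin{equation}\label{borel2}
G_2(0,u)-G_1(0,u)=-\frac{4u\,e^{5u/3}}{(1-u)(2-u)(3-u)}
\left\{[(4-u)x+u]\,e^{uL}+4uY_1\right\}.
\end{equation}
Equations (\ref{all}), (\ref{G1}) and (\ref{borel2}) give the spin-dependent
correction to the $B\to K_2^*\gamma$ form factor to all orders in
$\beta_0\alpha_s$. To display the first two terms we need
\[
xY_1=L_0-L+u\left[\tfrac12(L_0^2-L^2)+{\rm Li}_2(x)\right]+O(u^2)
\]
and $E(\ep)\gamma_2(\ep)=\frac83-\frac{32}9\ep-\frac{56}{27}\ep^2+\dots$. With
$h=xL+(L_0-L)/x$ the result is
\begin{align}\label{two}
T_2-T_1\simeq-\frac83\,a\Biggl\{\frac{13}6+h+\beta\Biggl[&\frac{259}{36}
+\frac72h+\frac x2L^2-\frac{x-1}4L\notag\\
&+\frac{L_0^2-L^2+2{\rm Li}_2(x)}{2x}\Biggr]+O(\beta^2)\Biggr\}.
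\end{align}

These formulas can be tested against known results in three ways. First, for
$J=1$ Eq.~(\ref{one}) becomes
$L^2-1-\pi^2/6-(L_0-L)(L_0+L+3)/x$. This is the one-loop hard-collinear function
of $B\to\gamma^*\ell\nu$ \cite{ymw}.

Second, for $J=1$ and $p^2=0$ the integrals are elementary:
\[
G_1=2\Omega^{u/\ep-1}b_1e^{uL}
\left[1-\frac{u(2-\ep-\ep u)}{(1-\ep)(2-u-\ep)}\right].
\]
The coefficient of $a\beta$ in Eq.~(\ref{all}) is then
\begin{equation}
\frac13L^3+\frac53L^2+\frac{19}9L-\frac7{54}-\frac{5\pi^2}{36}-\frac23\zeta(3).
\end{equation}
With $\beta_0\to-2n_f/3$ this is the $n_f$ part of the two-loop radiative jet
function of Liu and Neubert \cite{ln}, including the constant term.

Third, ${\cal H}$ and $\phi_+$ do not depend on $J$, so the poles of $T_J-T_1$
must be removed by the renormalization of ${\cal O}_J$ alone. By
Eqs.~(\ref{bare}) and (\ref{G1}) these poles are indeed proportional to the tree
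term. They imply
$-d\ln f_J/d\ln\mu^2=aE(-\beta)\gamma_J(-\beta)$. The first term, $a\gamma_J$,
is the one-loop nonsinglet twist-two anomalous dimension. The second is
\[
C_Fn_f\left(\frac{\alpha_s}{4\pi}\right)^2\left[\frac83H_J^{(2)}-\frac{40}9H_J
+\frac13+\frac{4(11J^2+5J-3)}{9J^2(J+1)^2}\right],
\]
which is the known two-loop $n_f$ term for every $J$. For $J=2$ the third is
$-\frac{896}{729}n_f^2(\alpha_s/4\pi)^3$, in agreement with the three-loop
result \cite{ad}. We note also that the one-loop case $J=2$ is the transverse
coefficient function treated in Ref.~\cite{cwz}. We do not claim it as new,
although we have not compared the two expressions term by term.

The all-order result shows how the expansion deteriorates with spin. For
$\omega>\omega'$ only $Y_J$ has an imaginary part, which comes from $y<1/x$ and
is a beta function. We find
\begin{equation}\label{tail}
\frac1\pi{\rm Im}\,G_J(0,u)=-\frac{2u}{x}
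\left(\frac{e^{5/3}\mu^2}{M_B\omega}\right)^{u}\frac{\Gamma(1-u)}{\Gamma(1+u)}\,
\frac{J(J+1)\,\Gamma(J+u)}{\Gamma(J+2-u)} .
\end{equation}
At large $J$ the last factor behaves as $J^{2u}$, so the running coupling is
probed at a scale of order $\sqrt{M_B\omega}/J$. The first infrared renormalon
lies at $u=1$, and its residue is exactly proportional to $J(J+1)$. In this
region the series is thus ambiguous at relative order
$J(J+1)\Lambda^2/(M_B\omega)$.

To see the size of the corrections we take the model
$\phi_+=(\omega/\lambda_B^2)e^{-\omega/\lambda_B}$ \cite{gn} at $\mu^2=p^2$.
Then $L_0=i\pi$, and ${\rm Im\,Li}_2(x)=-\pi\ln x$ for $x>1$. For $j=1,2$ and a
smooth function $f$,
\[
\frac1\pi{\rm Im}\!\int_0^\infty\!\frac{d\omega\,f(\omega)L^j}{\omega-\omega'-i0}
=j\int_0^1\!dx\,[-\ln(1-x)]^{j-1}\,\frac{f(\omega')-f(x\omega')}{1-x}
-\delta_{j2}\,\frac{\pi^2}3f(\omega').
\]
With $\sigma=\omega'/\lambda_B$, Eq.~(\ref{two}) gives
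\begin{align}\label{model}
\frac{\Phi_2-\Phi_1}{\phi_+}=-\frac83a\Biggl\{\frac{13}6+\bar h
&+\beta\Biggl[\frac{259}{36}-\frac{\pi^2}3+\frac72\bar h
-\int_0^\infty\frac{d\tau}\tau\,e^{-\tau}\ln\left(1+\frac\tau\sigma\right)\notag\\
&\qquad-\int_0^1d\tau\,e^{\sigma\tau}
\left((2-\tau)\ln\tau+\frac{1-\tau}4\right)\Biggr]\Biggr\},
\end{align}
where $\bar h=(e^\sigma-1)/\sigma+(e^\sigma-1-\sigma)/\sigma^2-{\rm Ei}(\sigma)$.
The values in Table~\ref{tb} follow from Eqs.~(\ref{one}) and (\ref{model}) by
summing the rapidly convergent expansions in $\sigma$.

\begin{table}[t]
\caption{Radiative corrections to the spectral functions $\Phi_J$, divided by
$\phi_+(\omega')$, for the exponential model at $\mu^2=p^2$. Each column gives
the coefficient of $a$ or of $a\beta$, as indicated.}\label{tb}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\sigma$ & $\Phi_1$ $[a]$ & $\Phi_2-\Phi_1$ $[a]$ & $\Phi_2-\Phi_1$ $[a\beta]$
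& $\Phi_3-\Phi_1$ $[a]$\\
\hline
0.5 & $0.44$ & $-9.61$ & $-25.3$ & $-18.9$\\
1.0 & $0.43$ & $-7.22$ & $-19.0$ & $-15.6$\\
1.5 & $-0.76$ & $-5.51$ & $-14.3$ & $-13.5$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The one-loop correction is small for $J=1$ and grows quickly with spin. For $J=2$
the two-loop coefficient is 2.6 times the one-loop one in all three rows, so
this ratio is almost independent of $\lambda_B$. At the $K_2^*(1430)$ mass,
$\sigma=1$ corresponds to $\lambda_B=0.39$~GeV. With $\alpha_s=0.36$ and
$\beta_0=9$ we get there
\begin{equation}
\frac{\Phi_2-\Phi_1}{\phi_+}=-0.28_{\,\alpha_s}-0.19_{\,\alpha_s^2\beta_0}.
\end{equation}
For a rough estimate of the effect on $r$, we replace the average in
Eq.~(\ref{sr}) by this value and treat the spin-independent correction as a
common factor. At fixed decay constants the leading-power value of $r$ is then
multiplied by about 0.5 at one loop, and by about 0.3 once the new term is
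included. One-loop accuracy is therefore not sufficient for the tensor meson. For
$J=3$ the one-loop correction alone exceeds 50\%.

We do not quote a new branching ratio, because other contributions of comparable
size lie outside this calculation. The higher-twist terms are sizable and
negative for $J=2$, and are known only at tree level \cite{aliev}. Spectator
scattering through operators other than $O_7$ \cite{sa} must be added to
Eq.~(\ref{rj}). The two-loop terms not proportional to $\beta_0$ are unknown.
Finally, if $f_J$ is taken from a two-point sum rule, that sum rule must be
evaluated to the same order \cite{mv}, and part of the correction may cancel in
Eq.~(\ref{sr}). None of these affects the coefficient functions (\ref{all}),
(\ref{one}) and (\ref{two}). With $M_B$ replaced by $n\cdot p$, the same
functions determine the transverse form factors of semileptonic $B$ decays to
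flavour-nonsinglet natural-parity mesons of any spin at large recoil.

\end{document}
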